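\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}\def\bO{\mathbb O}
\def\l{\lambda}\def\g{\gamma}\def\s{\sigma}\def\r{\rho}\def\o{\omega}
\def\z{\zeta}\def\D{\Delta}\def\ve{\varepsilon}\def\vk{\varkappa}\def\vp{\varphi}
\def\cN{\mathcal N}\def\cQ{\mathcal Q}\def\cZ{\mathcal Z}\def\cI{\mathcal I}
\def\cD{\mathcal D}\def\cH{\mathcal H}\def\cL{\mathcal L}\def\cA{\mathcal A}
\def\cE{\mathcal E}\def\cJ{\mathcal J}\def\gS{\mathfrak S}
\def\wh{\widehat}\def\ol{\overline}\def\no{\noindent}
\def\Im{\operatorname{Im}}\def\Re{\operatorname{Re}}\def\tr{\operatorname{tr}}
\def\sign{\operatorname{sign}}\def\diag{\operatorname{diag}}

\begin{document}
\title[Gap states of a perturbed Hill operator]{Characterization of eigenvalues and antibound states in the gaps of a perturbed Hill operator}
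\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H=-\frac{d^2}{dx^2}+p+q$ act on the line, where $p$ is a given periodic potential and $q$ is integrable with compact support. We find necessary and sufficient conditions on the positions of all eigenvalues and virtual states of $H$ and of the antibound states in all finite gaps. There are three conditions: 1) a sign rule in each gap, 2) an exact representation of the two states in remote gaps by Fourier coefficients of two integrable functions, 3) one inequality between $\int q$ and the eigenvalues, which is the optimal reverse Lieb--Thirring bound for a periodic background. If the eigenvalues below the spectrum are left free, then 1) and 2) alone are necessary and sufficient.
\end{abstract}
\maketitle

\section{Introduction}

Let the operator
$$
H=H_0+q,\qquad H_0=-\frac{d^2}{dx^2}+p,
$$
act in $L^2(\R)$. Here $p\in L^2(0,1)$ is a fixed real 1-periodic function, and $q$ lies in the set $\cQ$ of real integrable functions with compact support. We normalize the spectrum $\s$ of $H_0$ by $\min\s=E_0^+=0$. Its gaps are $\g_0=(-\infty,0)$ and $\g_n=(E_n^-,E_n^+)$, $n\ge1$, and $\bO$ is the set of $n\ge 1$ with $\g_n\ne\emptyset$. The points $E_0^+$ and $E_n^\pm$, $n\in\bO$, are called \emph{edges}.

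Let $\D(\l)$ be the Lyapunov function and $k(\l)$ the quasimomentum, $\cos k=\D$. The Riemann surface $\Lambda$ of $\r=i\sin k=\sqrt{\D^2-1}$ has two sheets, and $\Im k>0$ on the physical one. For $n\in\bO$ the two copies of $\ol\g_n$ form a circle $\g_n^c\subset\Lambda$. We parametrize it by
\begin{equation}\label{theta}
\l=\frac{E_n^-+E_n^+}2-\frac{|\g_n|}2\cos\theta,\qquad \theta\in\R/2\pi\Z,
\end{equation}
where $0<\theta<\pi$ is the physical gap. The function
$$
\xi=2\r a,\qquad a(\l)=\det\big(I+q(H_0-\l)^{-1}\big),
$$
is analytic on $\Lambda$. Following Korotyaev \cite{K1}, its zeros, apart from those at closed gaps, are called \emph{states}. A state in a gap is \emph{bound} (an eigenvalue) on the physical sheet and \emph{antibound} on the other sheet. A state at an edge is \emph{virtual}. Multiplicities refer to local coordinates on $\Lambda$.

Theorem 1.1 of \cite{K1} shows that each $\g_n^c$ carries an even number of states, that this number is two for large $n$, and gives the leading asymptotics of these two states. Theorem 1.4 of \cite{K1} constructs potentials with a prescribed number, 0 or 2, of eigenvalues in remote gaps. Our aim is to determine exactly which positions of the states are possible, in all gaps at once.

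Let $\Gamma$ be the union of the circles $\g_n^c$, $n\in\bO$, and of the physical half-line $\ol\g_0$. A \emph{configuration} $\gS$ consists of finitely many points, with multiplicities, on each component of $\Gamma$. We call its points bound, antibound or virtual according to their place. For $n\in\bO\cup\{0\}$ let $Q_n(\l)$ be the monic polynomial whose zeros are the projections to $\C$ of the points on the $n$-th component, with multiplicities. We introduce three conditions on $\gS$ and a number $c\in\R$.

\medskip
\no{\bf Condition L.} {\it Bound and virtual points are simple. For each $n\in\bO$ the degree of $Q_n$ is even, and $Q_n$ takes a negative value between any two bound points in $\g_n$. If $\g_n$ has no bound point, then $Q_n$ takes a negative value in $\g_n$.}
\medskip

Put $\wh f(z)=\int f(x)e^{2izx}dx$ and $\wh f_n=\wh f(\pi n)$. For $n\in\bO$ let $y_n$ be a real 2-periodic eigenfunction of $H_0$ at $E_n^-$. Define $\phi_n\in\R/2\pi\Z$ by requiring that $y_n'(0)/\sqrt{E_n^-}+iy_n(0)$ is a real multiple of $e^{i\phi_n/2}$.

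\medskip
\no{\bf Condition A.} {\it There are real $f,g\in L^1(0,1)$ such that for all large $n\in\bO$ the circle $\g_n^c$ carries exactly two points, $\theta=\theta_n^-$ and $\theta=\pi+\theta_n^+$, where}
\begin{equation}\label{A}
\theta_n^\pm=\frac{c\pm\Re(e^{i\phi_n}\wh f_n)}{2\pi n}+\frac{\Im\wh g_n}{(2\pi n)^2}.
\end{equation}

A \emph{shift function} of $\gS$ is an integer valued function $\z$ on $\R\setminus\s$ which jumps by $-1$ at each bound point, is locally constant elsewhere, and vanishes near $-\infty$ and at the midpoints of all but finitely many gaps. Let $\l_n$ be the zero of $\D'$ in $\g_n$. For $\mu=(\mu_n)_{n\in\bO}$ with $\mu_n\in\ol\g_n$ we define on the physical sheet
$$
G=ik'(\l)=\frac{\D'}{\r},\qquad \o_\mu=\prod_{n\in\bO}\frac{\l-\mu_n}{\l-\l_n},\qquad G_\mu=\o_\mu G .
$$
These functions are real in the gaps.

\medskip
\no{\bf Condition T.} {\it With the infimum over all shift functions of $\gS$,}
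\begin{equation}\label{T}
c>c_*(\gS):=4\inf_\z\,\sup_\mu\int_{\R\setminus\s}\z\,G_\mu\,d\l .
\end{equation}

Under Condition A these integrals converge absolutely and uniformly in $\mu$, see Lemma \ref{L21}. Our main result is the following.

\begin{theorem}\label{T1}
Let $\gS$ be a configuration and $c\in\R$. There is a nonzero $q\in\cQ$ with $\int_\R q\,dx=c$, such that the states of $H_0+q$ on $\Gamma$ are exactly $\gS$, if and only if Conditions L, A and T hold.
\end{theorem}

\no{\bf Remark.} 1) The classes of $p$ and $q$ are those of \cite[Theorem 1.1]{K1}. Our theorem strengthens parts ii) and iv) of that result and proves their converse. For instance, by Condition L every $\g_n^c$ carries at least two states, and $m$ eigenvalues in $\g_n$ force at least $m-2$ antibound states.

2) The asymptotics in \cite{K1} amount to $2\pi n\theta_n^\pm=c\pm\Re(e^{i\phi_n}\wh q_n)+O(1/n)$. Formula \eqref{A} has no remainder, and every sequence of this form occurs. Its last term is the second order term, which is computed in Lemma \ref{L32}.

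3) The number $c_*$ depends only on $\s$ and the bound points. The choice $\mu_n=\l_n$ and integration by parts give $c_*\ge-4\sum\Im k(\l)$, summed over these points. For $p=0$ this is an equality, and \eqref{T} becomes the bound $\int q>-4\sum|\l|^{1/2}$ of \cite{GGM}, \cite{Sc}.

4) We do not control the length of the support of $q$. Nor do we prescribe the states outside $\Gamma$, that is, the non-real resonances and the antibound states below the spectrum.

\begin{corollary}\label{C1}
i) Let $c\in\R$. A configuration on $\bigcup_{n\in\bO}\g_n^c$ is the set of states on these circles for some $q\in\cQ$ with $\int q\,dx=c$ if and only if Conditions L and A hold.

ii) On finitely many circles $\g_n^c$ the states can be prescribed arbitrarily, subject only to Condition L. This can be done with $\int q\,dx=0$ and with two virtual states on every other circle.
\end{corollary}

The eigenvalues in remote gaps were studied in \cite{Rb}, \cite{Zh}, \cite{F2}, \cite{GS}, and the continuation of $a$ to $\Lambda$ in \cite{F1}. On the half-line, Korotyaev and Schmidt \cite{KS} found an interlacing rule for bound and antibound states and prescribed their numbers in remote gaps. For $p=0$ the scattering matrices of compactly supported potentials were characterized in \cite{K2}; the sign alternation behind Condition L appears there. Inverse resonance problems for periodic and finite gap Jacobi operators, where there are finitely many states, are treated in \cite{IK}, \cite{Ko}. For finite gap backgrounds, trace formulas of the type of \eqref{trace} and the related Abelian integrals are given in \cite{MT}. As in \cite{K1}, a central role is played below by the product of the values of $\xi$ on the two sheets. The use of slowly decaying Fourier coefficients in Lemma \ref{L41} is modelled on Cohen's factorization theorem \cite{Co}, and the arrangement of cells there is the usual commutator of control theory.

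Section 2 collects facts about $H_0$. Section 3 derives the three conditions. In Section 4 we realize the remote states, give a criterion for a matrix function to come from a potential, and construct an entire function with the required real zeros. Section 5 combines these results.

\section{The unperturbed operator $H_0$}

{\bf 2.1. Floquet solutions.} The facts in this subsection are standard, see \cite[Section 2]{K1}. We write $\l=z^2$, with $\Im z\ge0$ on the physical sheet. A prime is the derivative in $x$ or $\l$, and a dot is the derivative in $z$. Let $PW_\tau$ be the space of entire functions of $z$ of exponential type $\le\tau$ which lie in $L^2(\R)$, and let $PW=\bigcup_\tau PW_\tau$. A star denotes the value at the same $\l$ on the other sheet.

Let $Y(x,\l)$ be the fundamental matrix of $-y''+py=\l y$, acting on $(y,y')^\top$, with $Y(0,\l)=I$. Put
$$
M=Y(1,\cdot),\qquad \cN=M-\D I,\qquad \Pi_\pm=\tfrac12(I\pm\cN/\r).
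$$
Then $\cN^2=\r^2I$, and $\cN$ vanishes only at the closed gaps. The matrix $\Pi_\pm$ projects onto the vector $v_\pm$ with $Mv_\pm=e^{\pm ik}v_\pm$. In the gaps we take $v_\pm$ real and refer to the physical sheet. Let $v_\pm\parallel(1,m_\pm)^\top$. The functions $m_+$ and $-m_-$ are Herglotz, and they have no common real pole.

Put $\{u,v\}=u_1v_2-u_2v_1$. Near an edge one can take $v_\pm=(\cN\pm\r)u$ with a constant vector $u$, and then $\{v_-,v_+\}/\r$ does not vanish. As $m_+$ increases and $m_-$ decreases in a gap, for this choice
\begin{equation}\label{orient}
\{v_-,v_+\}>0\ \text{ near }E_n^-,\qquad \{v_-,v_+\}<0\ \text{ near }E_n^+\qquad(\l\in\g_n).
\end{equation}

Let $D_z=\diag(1,z)$, $|X|_z=\|D_z^{-1}XD_z\|$ and
$$
\cZ=\{\Im z\ge1\}\cup\{\Im z>0,\ \Re z\in\pi(\Z+\tfrac12)\}.
$$
As $z\to\infty$ in $\cZ$,
\begin{equation}\label{asZ}
k=z+O(1/z),\quad m_\pm=\pm iz+O(1),\quad |\Pi_\pm|_z=O(1),\quad G\sim\frac i{2z}.
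\end{equation}
Let $\mathcal C_n$ be the image in the $\l$-plane of the broken line through $z=\pi(n+\frac12)$, $\pi(n+\frac12)+in$, $in$. On $\s+i0$ we have $G=i|G|$, $|G|d\l=dk$ and $\o_\mu\ge0$. Since $(|\g_n|)\in\ell^2$, the product $\o_\mu$ tends to 1 as $z\to\infty$ with $\operatorname{dist}(z,\pi\Z)$ bounded below, uniformly in $\mu$.

\medskip
{\bf 2.2. Remote gaps.} For $z>0$ we use the coordinates $(\mathsf u,\ol{\mathsf u})$, where $\mathsf u=y'/z+iy$. A real matrix $X$ then takes the form $\left(\begin{smallmatrix}A&B\\ \ol B&\ol A\end{smallmatrix}\right)$, and we write $X\simeq(A,B)$. The equation $-y''+py=z^2y$ becomes $\mathsf u'=iz\mathsf u+\frac p{2iz}(\mathsf u-\ol{\mathsf u})$. Put $e_n^\pm=\sqrt{E_n^\pm}=\pi n+O(1/n)$ and $l_n=e_n^+-e_n^-$.

\begin{lemma}\label{L21}
There is $(d_n)\in\ell^2$ with $d_n\ge1/n$ such that the following holds with $\ve_n=d_n/n$. For large $n\in\bO$ we have $l_n=O(\ve_n)$, and on $\g_n^c$
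\begin{equation}\label{Nas}
\begin{aligned}
\cN&\simeq(-1)^n\tfrac{l_n}2\big(-i\cos\theta+O(\ve_n),\ ie^{i\phi_n}+O(\ve_n)\big),\\
\r&=-(-1)^n\tfrac{l_n}2\sin\theta\,(1+O(\ve_n)).
\end{aligned}
\end{equation}
Moreover, $\int_{\g_n}|G_\mu|d\l\le Cl_n$ uniformly in $\mu$, and $\sum l_n<\infty$.
\end{lemma}

\begin{proof}
Let $\wh p$ be the transform of $p|_{(0,1)}$ and $d_n=|\wh p(\pi n)|+|\dot{\wh p}(\pi n)|+1/n$. One iteration of the equation gives
$$
M\simeq e^{iz}\Big(1+\frac{\wh p(0)}{2iz},\ -\frac{\ol{\wh p(z)}}{2iz}\Big)+O(z^{-2}).
$$
The remainder has derivative $O(z^{-2})$, by Cauchy's estimate. Write $\cN\simeq(-1)^n(i\alpha,\beta)$ with $\alpha$ real, so that $\r^2=|\beta|^2-\alpha^2$. On $[e_n^-,e_n^+]$ we get $\dot\alpha=1+O(\ve_n)$ and $\beta,\dot\beta=O(\ve_n)$. Hence $\alpha=\pm|\beta|$ at $e_n^\pm$, and
$$
|\beta|=\tfrac{l_n}2(1+O(\ve_n)),\qquad |\beta|\mp\alpha=|z-e_n^\pm|(1+O(\ve_n)).
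$$
At $e_n^-$ the matrix $\cN$ annihilates $\mathsf u=e^{i\phi_n/2}$, so $\beta=i|\beta|e^{i\phi_n}$ there. Together with \eqref{theta} and $\r=-(-1)^n\sinh\Im k$ this gives \eqref{Nas}.

On $\g_n$ we have $|\D'|\le C|\l-\l_n|/n^2$, and the factors of $\o_\mu$ with index $\ne n$ have a bounded product. So $|G_\mu|\le C|\g_n|/(n^2l_n\sin\theta)$. It remains to use $d\l=\frac12|\g_n|\sin\theta\,d\theta$ and $|\g_n|\le Cnl_n$.
\end{proof}

\section{The perturbed operator $H$}

{\bf 3.1. The matrix $R$.} For a real $2\times2$ matrix function $X(\l)$ put
\begin{gather*}
a_X=\tr\Pi_-X=\frac{\{Xv_-,v_+\}}{\{v_-,v_+\}},\qquad \xi_X=2\r a_X=\r\tr X-\tr\cN X,\\
s_X=\{v_-,Xv_-\},\qquad S_X=-\det(MX-XM),\qquad F_X=S_X-4\r^2 .
\end{gather*}
Only the sign of $s_X$ in the closed intervals $\ol\g_n$ will matter. The functions $s_X,S_X,F_X$ do not change if we add to $X$ a combination of $I$ and $\cN$. If $b_1,b_2$ are the off-diagonal entries of $X$ in the basis $v_+,v_-$, then
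\begin{equation}\label{id}
S_X=-4\r^2b_1b_2,\qquad \xi_X\xi_X^*=S_X-4\r^2\det X .
\end{equation}
On $\s$ we can take $v_-=\ol v_+$, so $b_2=\ol b_1$ and $S_X\ge0$. For smooth $X$ it follows that a zero of $F_X$ at an edge is simple, and that the only other zeros of $F_X$ on $\s$ are double zeros at the closed gaps. At an edge $S_X=\xi_X^2$, and $s_X=0$ there if and only if $\xi_X=0$. If $s_X\ne0$ at the edge, then by \eqref{orient}
\begin{equation}\label{edge}
a_Xs_X<0\ \text{ near }E_n^-,\qquad a_Xs_X>0\ \text{ near }E_n^+\qquad(\l\in\g_n).
\end{equation}

Let $Y_q$ be the fundamental matrix for $p+q$ which equals $Y$ for $x\ll0$. Define the real entire matrix $R=R_q$ by $Y_q=YR$ for $x\gg0$. Then $\det R=1$. It is known that $a_R=a$, that $a\ne0$ for non-real $\l$ on the physical sheet, and that
\begin{equation}\label{aas}
a=1+\frac{ic}{2z}+O(z^{-2})\quad\text{on }\cZ,\qquad c=\int_\R q\,dx,
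\end{equation}
see \cite{F1} and \cite[Lemmas 3.1, 3.2]{K1}. Thus $\xi=\xi_R$ and $\xi\xi^*=F_R$. The zeros of $F_R$ in $\ol\g_n$, $n\in\bO$, are the projections of the states on $\g_n^c$, with multiplicities. Translation of $q$ by an integer does not change $\xi$, so in this section we assume $\operatorname{supp}q\subset[0,t]$.

\begin{lemma}\label{L31}
At each eigenvalue $a's_R>0$. The states on $\Gamma$ satisfy Condition L.
\end{lemma}

\begin{proof}
Let $f_\pm$ be the Jost solutions which correspond to $v_\pm$. The resolvent kernel equals $-f_-(x)f_+(y)/(a\{v_-,v_+\})$ for $x\le y$. At an eigenvalue $Rv_-=bv_+$, so $f_-=bf_+$ and $s_R=b\{v_-,v_+\}$. The resolvent has a simple pole with a nonpositive residue, which gives $a's_R>0$. In particular, bound states are simple. Virtual states are simple because the zeros of $F_R$ at edges are.

Since $F_R>0$ on both sides of $\ol\g_n$, the degree of $Q_n$ is even and $F_R/Q_n>0$ on $\ol\g_n$. At a zero of $s_R$ in $\g_n$ we have $S_R=0$, so $F_R=-4\r^2<0$ and $Q_n<0$. There is such a zero between consecutive eigenvalues, since $a'$ has opposite signs at them. If $\g_n$ has no eigenvalue and neither edge is a state, there is such a zero by \eqref{edge}. If an edge is a state, then $Q_n<0$ in $\g_n$ near this edge.
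\end{proof}

{\bf 3.2. Remote states.} Define
$$
\Sigma_n(q)=\iint_{0<y<x}q(x)\big(q(y)+2p(y)\big)\sin2\pi n(x-y)\,dx\,dy .
$$

\begin{lemma}\label{L32}
Fix $t$ and a bound for $\|q\|_{L^1}$. There are $N_0,C$ such that for $n>N_0$, $n\in\bO$, the circle $\g_n^c$ carries exactly two states, $\theta_n^-$ and $\pi+\theta_n^+$, and
\begin{equation}\label{th}
\theta_n^\pm=\frac{c\pm\big(\Re(e^{i\phi_n}\wh q_n)+r_n\big)}{2\pi n}+\frac{\Sigma_n(q)+\tilde r_n}{(2\pi n)^2},\qquad |r_n|\le\frac Cn,\quad|\tilde r_n|\le Cd_n .
\end{equation}
The numbers $r_n,\tilde r_n$ depend continuously on $q\in L^1(0,t)$. Moreover,
\begin{equation}\label{Sas}
S_R=z^{-2}\sin^2z\,|\wh q(z)|^2+O(z^{-3}),\qquad z\to+\infty .
\end{equation}
\end{lemma}

\begin{proof}
Let $y_0$ solve $-y''+py=z^2y$ with $y_0(0)=1$, $y_0'(0)=iz$. For $0\le x\le t$,
$$
y_0=e^{izx}+O(1/z),\qquad |y_0|^2=1+\frac1z\int_0^xp(y)\sin2z(x-y)\,dy+O(z^{-2}).
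$$
The matrix $Y^{-1}Y_q$ solves $\mathcal R'=q\mathcal B\mathcal R$, where $\mathcal B\simeq\frac1{2iz}(|y_0|^2,-\ol y_0^{\,2})$. Write $R\simeq(A,B)$. Two iterations give
$$
\Re A=1+O(z^{-2}),\qquad \ol B=\frac{\wh q(z)}{2iz}+O(z^{-2}),
$$
$$
-\Im A=\frac c{2\pi n}+\frac{\Sigma_n(q)}{(2\pi n)^2}+O(n^{-3})\qquad\text{for }z=\pi n+O(1/n).
$$
Since $\cN\simeq(i\sin z,0)+O(1/z)$, we obtain \eqref{Sas}.

For $|\Im z|\le1$ we have $|R-I|_z=O(1/z)$, hence $F_R=4\sin^2z+O(1/z)$. By Rouch\'e's theorem $F_R$ has two zeros in $|z-\pi n|<1$. Also $A$ and $B$ vary by $O(l_n/n)$ on $\g_n$, so we may freeze them at $e_n^-$. Since $\tr\cN=0$, formulas \eqref{Nas} give
$$
-(-1)^n\xi/l_n=(1+O(\ve_n))\sin\theta+\Im A\cos\theta+\Re(ie^{i\phi_n}\ol B)+O(\ve_n/n).
$$
This has opposite signs at $\theta=\pm\pi/2$. So there is exactly one state on each of the two arcs between these points, and it depends continuously on $q$. At a state $\sin\theta=O(1/n)$. Therefore $\theta_n^\pm=-\Im A\pm\Re(ie^{i\phi_n}\ol B)+O(\ve_n/n)$. Taking the sum and the difference we get \eqref{th}.
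\end{proof}

{\bf 3.3. Trace formulas.} In $\C_+$ take the branch of $\log a$ that tends to 0 along $\cZ$.

\begin{lemma}\label{L33}
The function $\z=\frac1\pi\Im\log a(\l+i0)$ on $\R\setminus\s$ is a shift function of the states of $H$, and for every $\mu$
\begin{equation}\label{trace}
\frac c4=\frac1\pi\int_\s\log|a|\,|G_\mu|\,d\l+\int_{\R\setminus\s}\z\,G_\mu\,d\l .
\end{equation}
If $q\ne0$, then the first integral is bounded below by a positive number independent of $\mu$.
\end{lemma}

\begin{proof}
The function $a$ is real in the gaps and has simple zeros there, so only the condition at the midpoints needs proof. Let $z_n^2$ be the midpoint of a remote gap. On the segment $z_n+i[0,1]$ we have
$$
|\cN|_z\le C(l_n+|z-z_n|),\qquad |\r|^2\ge C^{-1}|z-e_n^-||z-e_n^+|.
$$
So $a-1=\tr\Pi_-(R-I)=O(1/n)$ on this segment, and $\z(z_n^2)=0$.

Apply Cauchy's theorem to $G_\mu\log a$ in the domain bounded by $\R$ and $\mathcal C_n$. The singularities on $\R$ are integrable. By \eqref{asZ} and \eqref{aas}, $G_\mu\log a=-c/(4\l)+o(1/\l)$ on $\mathcal C_n$. Taking imaginary parts and letting $n\to\infty$, we get \eqref{trace}.

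On $\s$ we have $|a|^2=1-S_R/(4\r^2)\ge1$. If $S_R\equiv0$, then $R$ commutes with $M$ by \eqref{id}. In this case $p+q$ and $p$ have the same Weyl function on $[0,\infty)$, and $q=0$ by the Borg--Marchenko theorem. Otherwise $|a|>1$ on a compact interval inside a band, where $|G_\mu|$ is bounded below uniformly in $\mu$.
\end{proof}

\section{Construction of the function $\xi$}

{\bf 4.1. The remote gaps.}

\begin{lemma}\label{L41}
Let $\gS,c$ satisfy Condition A. There are $q_1\in\cQ$ with $\int q_1dx=c$ and a closed interval $\cI_0\subset(0,\pi)$ such that the following holds for all large $n$. The states of $H_0+q_1$ on $\g_n^c$, $n\in\bO$, are the points of $\gS$, and the matrix $R_1=R_{q_1}$ satisfies
\begin{equation}\label{low}
S_{R_1}\ge C^{-1}z^{-9/4},\qquad z\in\pi n+\cI_0 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: function spaces.} We may assume $\wh f_0=c$. The sets of real functions
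$$
\mathcal W=\{w:\wh w_0=c,\ |\wh w_n-\wh f_n|\le n^{-7/8}\},\qquad \mathcal U=\{w:\wh w_0=0,\ |\wh w_n|\le d_n\}
$$
are compact and convex in $L^1(0,1)$. Let $\delta_m(w)$ be the $L^1$ distance from $w$ to the 1-periodic trigonometric polynomials of degree $<m$, with $\delta_0(w)=\|w\|_{L^1}$. Put
$$
\psi(y)=1+\sum_{j\ge1}\min\{1,(y/m_j)^{1/8}\},\qquad y\ge0,
$$
where $m_j$ grow so fast that $\psi(m)^3\delta_m(w)$ is bounded uniformly in $m$ and in $w\in\mathcal W\cup\mathcal U\cup\{p,g\}$. The function $\psi$ is concave and increases to $\infty$, while $\psi(y)y^{-1/8}$ decreases. For $j=1,2,3$ let $B_j$ be the space of real functions with finite norm $\|w\|_{(j)}=\sup_m\psi(m)^j\delta_m(w)$. Its closed balls are compact in $L^1$.

By the direct and inverse theorems of trigonometric approximation \cite[Chapter 7]{DL}, an equivalent norm is
$$
\|w\|_{L^1}+\sup_{0<h<1}\psi(1/h)^j\|w(\cdot+h)-w\|_{L^1}.
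$$
Here $w$ may be extended periodically or by zero. Indeed, the integral of $|w|$ over an interval of length $h$ is at most $\|w(\cdot+h)-w\|_{L^1}+h\|w\|_{L^1}$, on the circle as well as on the line. So cutting a function off at a point costs only a constant factor. We need four facts.

a) For real $z$ we have $|\wh w(z)|+|\dot{\wh w}(z)|\le C\|w\|_{(1)}/\psi(|z|)$. This follows from the equivalent norm, applied to $w$ and $xw$.

b) The function $\cA w(y)=\int_y^1w(x)w(x-y)dx$ on $(0,1)$ satisfies
$$
\|\cA w\|_{(3)}\le C\|w\|_{L^1}\|w\|_{(3)},\qquad \|\cA w\|_{(2)}\le C\|w\|_{(1)}^2 .
$$
Indeed, $\cA w$ is the restriction of a convolution on the line. For the first bound put a difference on one factor. For the second put a difference on each factor and use Marchaud's inequality \cite[Chapter 2]{DL}, which bounds the first modulus of smoothness at $h$ by $Ch\int_h^\infty y^{-2}\Omega(y)dy$, where $\Omega$ is the second modulus.

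c) The Fourier multiplier $\Psi$ with symbol $\psi(|n|)$ is bounded from $B_2$ to $B_1$. Indeed, the sequence $(\psi(m)-\psi(n))_+$, $n\ge0$, is convex, so it defines a positive kernel. Thus $\Psi$ has $L^1$ norm $\le2\psi(m)$ on polynomials of degree $\le m$. Let $n_j$ be the least integer $\ge 0$ with $\psi(n_j)\ge2^j$. Write $w=\sum w_j$ with $\deg w_j<n_{j+1}$ and $\|w_j\|_{L^1}\le C4^{-j}\|w\|_{(2)}$. Then $\|\Psi w_j\|_{L^1}\le C2^{-j}\|w\|_{(2)}$, which proves the claim.

d) There is $u\in B_1$ with $\wh u_n=1/\psi(|n|)$. Indeed, this sequence is convex and tends to 0, so $u$ is a sum of Fej\'er kernels with nonnegative weights. The kernels of degree $\ge m$ have total weight $\wh u_m+m(\wh u_m-\wh u_{m+1})\le2/\psi(m)$.

\smallskip
\emph{Step 2: the potential.} Let $\|v\|_{(1)}\le\eta$ and $w\in\mathcal W$. Define $q$ on $(0,4K+1)$ by placing on consecutive unit intervals $K$ copies of $u$, then $K$ copies each of $v$, $-u$ and $-v$, and finally one copy of $w$. Then $\wh q_n=\wh w_n$ for $n\ge0$. A cell carrying $w_1$ and a later cell carrying $w_2$ contribute $\Im(\wh w_{2,n}\ol{\wh w_{1,n}})$ to $\Sigma_n(q)$. Summation gives
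\begin{equation}\label{Sig}
\Sigma_n(q)=\Im\Big[2K^2\frac{\wh v_n}{\psi(n)}+\big(2K\cA u+2K\cA v+\cA w+\mathcal Pq\big)\wh{\ }_n\Big].
\end{equation}
Here $\mathcal Pq$ is the periodization of the function $2\int_y^\infty q(x)p(x-y)dx$, $y>0$. As in b), $\|\mathcal Pq\|_{(3)}\le C_K\|q\|_{L^1}$.

For $z=\pi n+y$ with $y\in\cI_0=[\frac\pi{8K},\frac\pi{4K}]$ we have
$$
\wh q(z)=(1-e^{4iKy})\sum_{j=0}^{K-1}e^{2ijy}\,\big(\wh u(z)+e^{2iKy}\wh v(z)\big)+e^{8iKy}\wh w(z).
$$
The product of the first two factors has modulus at least $K/2$. By a),
$$
|\wh q(z)|\ge\frac{\frac K2(1-C/K-C\eta)-C}{\psi(n)}.
$$
Fix $\eta$ small and then $K$ large, so that $|\wh q(z)|\ge1/\psi(n)$ and, by b) and c), $\|\Psi(\cA u+\cA v)\|_{(1)}\le K\eta/2$. Since $\psi(n)\le Cn^{1/8}$, \eqref{Sas} gives \eqref{low} for all these $q$.

\smallskip
\emph{Step 3: a fixed point.} Let $V_N$ be the de la Vall\'ee Poussin operator which preserves degrees $\le N/2$ and has range in degrees $\le N$. With $r_n,\tilde r_n$ from \eqref{th} and sums over $n\in\bO$, $n>N$, put
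\begin{gather*}
e=\cA w+\mathcal Pq-g+2\sum\tilde r_n\sin2\pi nx,\qquad \tilde w=f-2\sum r_n\cos(2\pi nx+\phi_n),\\
\tilde v=-\Psi\Big[\frac{\cA u+\cA v}K+\frac{(I-V_N)e}{2K^2}\Big].
\end{gather*}
The function $e$ is bounded in $B_3$ uniformly in $v,w$ and large $N$. Since
$$
\delta_m((I-V_N)e)\le C\min\{\delta_m(e),\delta_{[N/2]}(e)\},
$$
we have $\|(I-V_N)e\|_{(2)}\le C/\psi(N)$. So for large $N$ the map $(v,w)\mapsto(\tilde v,\tilde w)$ sends the compact convex set $\{\|v\|_{(1)}\le\eta\}\times\mathcal W\subset L^1\times L^1$ into itself. Each Fourier coefficient of the image is continuous, so by compactness the map is continuous. Schauder's theorem gives a fixed point. For the corresponding $q=q_1$ and $n>N$, $n\in\bO$, we have $\Re(e^{i\phi_n}\wh q_n)+r_n=\Re(e^{i\phi_n}\wh f_n)$ and, by \eqref{Sig}, $\Sigma_n(q)+\tilde r_n=\Im\wh g_n$. Thus \eqref{th} coincides with \eqref{A}.
\end{proof}

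{\bf 4.2. Recovering the potential.} We use the following theorem of Chelkak \cite[Theorems 1.1, 3.1]{Ch}. For real $V\in L^1(0,1)$ let $T$ be the transfer matrix, let $\kappa_j$ be the zeros of $T_{12}$, and let $\nu_j=\log((-1)^jT_{22}(\kappa_j))$.

{\it Two real sequences arise in this way if and only if $\kappa_j$ is strictly increasing and, for some constant $c_0$, the numbers $\kappa_j-\pi^2j^2-c_0$ and $j\nu_j$ are the Fourier coefficients of functions from $L^1(0,1)$ with respect to $\cos2\pi jx$ and $\sin2\pi jx$ respectively. In this case $c_0=\int V$.}

In particular, on any interval we may add $\ell^2$ sequences to $\kappa_j$ and $j\nu_j$, provided that $\kappa_j$ remains increasing, and $\int V$ does not change.

\begin{lemma}\label{L42}
Let $q_1\in\cQ$, $R_1=R_{q_1}$, $a_1=a_{R_1}$. Let $R$ be a real entire matrix function with $\det R=1$, and let $a=a_R$ on the physical sheet. Assume:

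i) $a\ne0$ in $\C_+$, and $a's_R>0$ at each zero of $a$ in a gap;

ii) $a-a_1=O(|z|^{-7/4})$ and $a^*-a_1^*=O(|z|^{-7/4}e^{\tau\Im z})$ on $\cZ$, for some $\tau$;

iii) $R-R_1-\cE$ commutes with $M$, for a matrix $\cE$ such that the entries of $zD_z^{-1}\cE D_z$ lie in $PW$.

\no Then $R=R_q$ for some $q\in\cQ$ with $\int q\,dx=\int q_1dx$.
\end{lemma}

\begin{proof}
For a large integer $L$ put $T=M^LRM^L$ and $T^1=M^LR_1M^L$. The latter is the transfer matrix of $p+q_1$ on $[-L,L]$. We have
$$
T-T^1=e^{-2ikL}(a-a_1)\Pi_-+e^{2ikL}(a^*-a_1^*)\Pi_++\Pi_+\cE\Pi_-+\Pi_-\cE\Pi_+ .
$$
So $|T-T^1|_z\le C|z|^{-7/4}e^{2L\Im z}+C|\cE|_z$ for large $z\in\cZ$. By symmetry and the maximum principle, the entries of $zD_z^{-1}(T-T^1)D_z$ are $O(e^{2L|\Im z|})$ in $\C$. They are square integrable on the line $\Im z=1$. Hence
\begin{equation}\label{PW}
z(T-T^1)_{11},\quad z(T-T^1)_{22},\quad z^2(T-T^1)_{12}\ \in PW_{2L}.
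\end{equation}

Next we locate the zeros of $T_{12}$. Put $w=\{Tv_-,v_+\}=e^{-2ikL}a\{v_-,v_+\}$ and
$$
W=\frac1{T_{12}}\begin{pmatrix}-T_{11}&1\\1&-T_{22}\end{pmatrix}+\begin{pmatrix}-m_-&0\\0&m_+\end{pmatrix}.
$$
Denote the first component of a vector by $[\,\cdot\,]$. A computation using $\det T=1$ gives
$$
\mathbf G:=-W^{-1}=-\frac1w\begin{pmatrix}[v_-][T^{-1}v_+]&[v_-][v_+]\\ [v_-][v_+]&[Tv_-][v_+]\end{pmatrix}.
$$
By i), $\mathbf G$ is analytic in $\C_+$. By \eqref{id}, $|a|\ge1$ on $\s$. So $\mathbf G$ is continuous up to the interior of $\s$, where $\Im\mathbf G\ge0$ because $\Im W\ge0$. Also $\mathbf G=O(|\l-E|^{-1/2})$ near each edge $E$. In the gaps $\mathbf G$ is real. At a zero of $a$ we have $Rv_-=Tv_-=bv_+$, and the residue of $\mathbf G$ is $-(b/w')hh^\top$ with $h=([v_-]/b,[v_+])^\top$. Here $b/w'$ has the sign of $a's_R$, which is positive. Finally, $\mathbf G=O(1/z)$ on $\mathcal C_n$ by \eqref{asZ} and \eqref{PW}. The Phragm\'en--Lindel\"of principle for the harmonic functions $\Im(\mathbf Gx,x)$, $x\in\R^2$, shows that $\mathbf G$ is a Herglotz matrix. Hence so is $W$.

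It follows that all poles of $W_{12}=1/T_{12}$ are real and simple. At such a pole at least one of $m_\pm$ has no pole. So $T_{11}/T_{12}'\ge0$ or $T_{22}/T_{12}'\ge0$ there. Since $T_{11}T_{22}=1$ at this point, $T_{22}T_{12}'>0$. As $T_{12}>0$ near $-\infty$, the zeros $\kappa_1<\kappa_2<\dots$ of $T_{12}$ satisfy $(-1)^jT_{22}(\kappa_j)>0$.

Let $\kappa_j^1$ be the zeros of $T^1_{12}$. The suprema of a function from $PW$ over the unit intervals of $\R$ form an $\ell^2$ sequence. Thus \eqref{PW} and Rouch\'e's theorem show that $\kappa_j-\kappa_j^1$ and $j(T_{22}(\kappa_j)-T_{22}^1(\kappa_j^1))$ belong to $\ell^2$. Chelkak's theorem gives a real $V\in L^1(-L,L)$ with $\int V=\int_{-L}^L(p+q_1)$, whose transfer matrix $T^V$ has the data $\kappa_j$, $T_{22}(\kappa_j)$. The functions $T_{12}^V$ and $T_{12}$ have the same zeros and the same asymptotics, so they coincide. For $m=1,2$ the difference $(T-T^V)_{mm}$ vanishes at all $\kappa_j$. It is $o(e^{2L|\Im z|}/z)$, by \eqref{PW} and the equality of the integrals of the two potentials. Its quotient by $T_{12}$ is therefore entire and tends to 0 on a sequence of circles, so it vanishes. Thus $T^V=T$, and we take $q=V-p$ on $[-L,L]$ and $q=0$ elsewhere.
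\end{proof}

{\bf 4.3. The function $F$.} Let $\gS,c$ satisfy Conditions L, A, T. Fix a shift function $\z$ with $4\sup_\mu\int\z G_\mu d\l<c$. Take $q_1$ from Lemma \ref{L41}, and let $\z_1$ be its shift function from Lemma \ref{L33}. Put
$$
\ell_X=\tfrac12\log\frac{F_X}{-4\r^2}\ge0\ \text{ on }\s,\qquad \ell_1=\ell_{R_1}=\log|a_1|,\qquad F_1=F_{R_1}.
$$
Let $\cI=\{z^2:z\in\pi n+\cI_0,\ n>N\}$. For large $N$ this set lies inside $\s$, and on it $\ell_1|G_\mu|=O(z^{-3})$ uniformly in $\mu$. Fix $N$ so large that for $n>N$ the conclusions of Lemma \ref{L41} hold and $\z=\z_1$ on $\g_n$, that $|\r|$ and $|\dot\D|$ are bounded below on $\cI$, and that
\begin{equation}\label{room}
\frac1\pi\int_\cI\ell_1|G_\mu|\,d\l+\int_{\R\setminus\s}\z G_\mu\,d\l<\frac c4\qquad\text{for all }\mu .
\end{equation}
Let $\cL$ be the real span of the functions $1$ and $(\l-\l_n)^{-1}$, $n\in\bO$. For a function $\ell$ on $\s$ define the functional
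$$
\cD[\ell](\o)=\frac1\pi\int_\s(\ell-\ell_1)\,\o\,|G|\,d\l+\int_{\R\setminus\s}(\z-\z_1)\,\o\,G\,d\l,\qquad\o\in\cL .
$$
We say that $X$ obeys the \emph{sign rule} if
\begin{equation}\label{sign}
\sign s_X(\l)=(-1)^{\z(\l+0)},\qquad \sign s_X(E_n^\pm)=\pm(-1)^{\z(E_n^\pm\mp0)}
\end{equation}
at all bound points $\l$ of $\gS$ and at all edges $E_n^\pm\notin\gS$ respectively. By Lemma \ref{L31} and \eqref{edge}, $R_1$ obeys it for $n>N$.

\begin{lemma}\label{L43}
There is a real entire matrix function $X$ with the following properties.

i) On $\ol\g_n$, $n\in\bO$, the functions $F_X$ and $Q_n$ have the same zeros with the same multiplicities. Moreover, $F_X$ vanishes at the zeros of $Q_0$, and $F_X(0)=0$ only if $Q_0(0)=0$.

ii) $X$ obeys the sign rule.

iii) $X=(1+\vk)X_2$, where $\vk\in PW$ is scalar, and $X_2-R_1$ has exponential type in $z$ and decreases rapidly for real $z$. For large $\l\in\s$ we have $|\ell_X-\ell_1|\le C|\r|^2/\l$.

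iv) $\cD[\ell_X]=0$ on $\cL$.
\end{lemma}

\begin{proof}
\emph{Step 1: a smooth solution of i) and ii).} Let $\cJ=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Then $s_\cJ>0$. The function $S_\cJ=(M_{11}-M_{22})^2+(M_{12}+M_{21})^2$ vanishes at a real point only if $M$ is a rotation. So $S_\cJ>0$ on $\ol\g_n$ for $n\in\bO\cup\{0\}$. We look for a matrix $\vp\cJ$ with a scalar function $\vp$.

Let $n\in\bO$, $n\le N$. The rule \eqref{sign} asks for one change of sign of $\vp$ between consecutive bound points. It asks for none between an edge and the nearest bound point, and for one between the edges if the circle has neither bound nor virtual points. By Condition L we can choose for each required change a point $x_j$ with $Q_n(x_j)<0$ in the corresponding interval. Add the virtual points to the list of the $x_j$.

Near $x_j$ the function $e=((\l-x_j)^2-4\r^2)/Q_n$ is smooth and positive. Away from these points $4\r^2+eQ_n>0$ on $\ol\g_n$ for a small constant $e>0$. A partition of unity gives a smooth $e>0$ on $\ol\g_n$ such that $4\r^2+eQ_n$ equals $(\l-x_j)^2$ near each $x_j$ and is positive elsewhere. So the equation $\vp^2S_\cJ=4\r^2+eQ_n$ has a smooth solution with the required signs, and $F_{\vp\cJ}=eQ_n$.

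At the negative bound points put $\vp=\pm2|\r|S_\cJ^{-1/2}$. Put $\vp(0)=0$ if $0\in\gS$ and $\vp(0)=\pm1$ otherwise. The signs are those of \eqref{sign}. Fix $\l_*\in(E_N^+,E_{N+1}^-)$. Extend $\vp$ smoothly to $[0,\infty)$ so that it has finitely many zeros, is flat at $\l_*$ with $\vp(\l_*)=0$, and equals 1 from some point of the same band on. Put
$$
X_0=\vp\cJ\ \text{ for }\l\le\l_*,\qquad X_0=\vp R_1\ \text{ for }\l\ge\l_* .
$$
Then $X_0$ satisfies i) and ii). The open set $U=\{\l:\r^2<0,\ S_{X_0}>0\}$ has full measure in $\s$. We write $\ell_0=\ell_{X_0}$.

\smallskip
\emph{Step 2: a Hilbert space.} For real $\alpha$ let $\chi_\alpha(z)$ be the convolution of $(1+z^2)^{\alpha/2}$ with a fixed nonzero, nonnegative, even Schwartz function of exponential type $\le1$. It is even and entire, and $\chi_\alpha\asymp(1+|z|)^\alpha$ on $\R$. Put $\chi=\chi_{-9/4}$. Let $\cH$ be the completion of $\cL$ in the norm $\|\o\|=\|\chi\dot\D\o\|_{L^2(\R,dz)}$.

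Since $\chi\dot\D\o\in PW_2$, we have $|\chi\dot\D\o|\le C\|\o\|$ for real $z$. For $\o\in\cL$ the function $\dot\D\o$ has type $\le1$, so the Phragm\'en--Lindel\"of principle gives
\begin{equation}\label{ptw}
|\dot\D\o|\le C\|\o\|(1+|z|)^{9/4}e^{|\Im z|},\qquad z\in\C .
\end{equation}
Thus the elements of $\cH$ are meromorphic functions of $\l$ with at most simple poles at the $\l_n$, $n\in\bO$. They satisfy \eqref{ptw}, and weak convergence implies locally uniform convergence of $\D'\o$.

The Logvinenko--Sereda theorem \cite{HJ} states that $\int_\R|h|^2\le C\int_E|h|^2$ for all $h\in PW_2$, provided that $E$ meets all intervals of some fixed length in sets of measure bounded below. Therefore
\begin{equation}\label{LS}
\|\o\|^2\le C\int_\cI z^{-9/2}\o^2\,dk .
\end{equation}

\emph{Step 3: an approximate solution of iv).} Let $\mathcal K$ be the convex set of real $\nu\in C_0^\infty(U)$ such that $\ell_0+\nu>0$ on $U$ and $\nu\ge0$ on $\cI$. For $\nu\in\mathcal K$ the integrands in $\cD[\ell_0+\nu]$ have compact support and integrable singularities. By \eqref{ptw} this functional belongs to $\cH^*$. We claim that
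\begin{equation}\label{inf}
\inf_{\nu\in\mathcal K}\|\cD[\ell_0+\nu]\|_{\cH^*}=0 .
\end{equation}
If not, the Hahn--Banach theorem gives $\o\in\cH$ with $\cD[\ell_0+\nu](\o)\ge1$ for all $\nu\in\mathcal K$. The set $\mathcal K$ is stable under adding nonnegative functions from $C_0^\infty(U)$, so $\o\ge0$ on $\s$. Hence $(\l-\l_n)\o$ has a zero $\mu_n\in\ol\g_n$ for each $n\in\bO$, and $\o/\o_\mu$ is entire in $\l$. By \eqref{ptw} this quotient is $O(|z|^{9/4})$ on the circles $|z|=\pi(n+\frac12)$. So it is a polynomial in $\l$ of degree $\le1$. Degree one is impossible, because $z^2\chi\dot\D\o_\mu\notin L^2(\R)$. Thus $\o=C\o_\mu$ with $C>0$.

Now let $\ell_0+\nu$ decrease a.e. to the function which equals $\ell_1$ on $\cI$ and 0 elsewhere. Using \eqref{trace} for $q_1$, we get in the limit
$$
\frac1\pi\int_\cI\ell_1|G_\mu|\,d\l+\int_{\R\setminus\s}\z G_\mu\,d\l-\frac c4\ge\frac1C .
$$
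This contradicts \eqref{room} and proves \eqref{inf}.

Let $\epsilon>0$. Choose $\nu\in\mathcal K$ with $\|\cD[\ell_0+\nu]\|\le\epsilon$. Multiplying $X_0$ by a smooth positive function, equal to 1 outside $\operatorname{supp}\nu$, we obtain $X^\circ$ with $\ell_{X^\circ}=\ell_0+\nu$. Note that $F_{X^\circ}\ge F_1$ on $\cI$.

\smallskip
\emph{Step 4: an entire approximation.} Let $Q$ be the product of the $Q_n$ with $n\le N$. Let $P$ be the monic polynomial formed by the zeros of $F_1$ at $0$ and in $\ol\g_n$, $n\in\bO$, $n\le N$. Put
$$
\Phi=-\r^2\chi_\alpha F_1Q/P,\qquad\alpha=2(\deg P-\deg Q).
$$
This function is entire, has exponential type in $z$, and does not depend on $\epsilon$. On $[0,\infty)$ the functions $F_1Q/P$ and $F_{X_0}$ have the same zeros, and $F_{X_0}=F_1$ for large $\l$. So $\Phi/(-\r^2F_{X_0})$ lies between two positive constants. In particular, $\Phi$ is bounded on $[0,\infty)$, nonnegative on $\s$, and bounded below on $\cI$.

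Choose $\l_{**}$ such that $X^\circ=R_1$ for $\l\ge\l_{**}$. Let $P_1$ be the polynomial formed by the zeros of $\Phi$ in $[0,\l_{**}]$ and at the negative bound points, with their multiplicities in $\Phi$. Let $\eta(z)$ be a real even Schwartz function of exponential type which does not vanish at these points. By Hermite interpolation there is a real polynomial matrix $B(\l)$ such that
$$
X_1=R_1+\eta\Phi B/P_1
$$
agrees with $X^\circ$ at the nonnegative zeros of $P_1$, with multiplicities, and with $X_0$ at the negative ones. Then $Z^\circ=(X^\circ-X_1)/\Phi$ is an even Schwartz function of $z\in\R$. Real even functions of exponential type are dense among such functions in the Schwartz topology. Take one of them, $Z$, close to $Z^\circ$, and put $X_2=X_1+\Phi Z$.

On $[0,\infty)$ we have $X_2-X^\circ=\Phi(Z-Z^\circ)$ and $|\Phi|\le C_\nu|\r^2F_{X^\circ}|$. Also $S_X$ is a quadratic form in $X$ with polynomially bounded coefficients. So we can choose $Z$ such that
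\begin{equation}\label{F2}
|F_{X_2}/F_{X^\circ}-1|\le\epsilon|\r|^2(1+\l)^{-5},\qquad\l\ge0 .
\end{equation}
Recall that $|G|d\l=|\dot\D/\r|dz$ and $S_X/F_X=1+4\r^2/F_X$. For small $\epsilon$, the bounds \eqref{ptw}, \eqref{low} and \eqref{F2} give
\begin{equation}\label{two}
\|\cD[\ell_{X_2}]\|_{\cH^*}\le C\epsilon,\qquad S_{X_2}/F_{X_2}\ge C^{-1}z^{-9/4}\ \text{ on }\cI,
\end{equation}
with $C$ independent of $\epsilon$.

\smallskip
\emph{Step 5: the exact solution.} For $\o\in\cH$ put
$$
\vk=\chi\dot\D^2\Phi\,\o\in PW,\qquad X(\o)=(1+\vk)X_2 .
$$
For $\l\ge0$ we have $|\vk|\le C\|\o\||\Phi|$ and $F_{X(\o)}=F_{X_2}+(2\vk+\vk^2)S_{X_2}$. On the set $\{0\}\cup\bigcup_{n\in\bO}\ol\g_n$ we have $X^\circ=X_0$, and $S_{X_2}$ is bounded there uniformly in $\epsilon$. Hence there is $r>0$, independent of small $\epsilon$, such that $\|\o\|\le r$ implies $|\vk|\le\frac12$ on $[0,\infty)$ and $\frac12\le F_{X(\o)}/F_{X_0}\le\frac32$ on this set. At the edges and at the bound points $\Phi=0$, so $X(\o)=X_0$ there. Thus i) and ii) hold whenever $\|\o\|\le r$.

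On $\s$ the derivative of $\ell_{(1+y)X_2}$ in $y\in[-\frac12,\frac12]$ lies between $\frac12S_{X_2}/F_{X_2}$ and $2S_{X_2}/F_{X_2}$. Since $S_{X_2}=O(1/\l)$, we get
\begin{equation}\label{dom}
|\ell_{X(\o)}-\ell_{X_2}|\le C_\epsilon|\r|^2/(1+\l),
\end{equation}
and iii) follows. Since $\vk\o\ge0$ on $\s$, we also get $(\ell_{X(\o)}-\ell_{X_2})\o\ge0$ on $\s$. By \eqref{two}, this product is at least $C^{-1}z^{-9/2}\o^2$ on $\cI$. With \eqref{LS} this yields
$$
\cD[\ell_{X(\o)}](\o)\ge C^{-1}\|\o\|^2-C\epsilon\|\o\|,\qquad\o\in\cL,\ \|\o\|\le r .
$$
Fix $\epsilon$ so small that the right side is positive for $\|\o\|=r$. Let $\cL_m$ be increasing finite dimensional subspaces with union $\cL$. By \eqref{dom} the map $\o\mapsto\cD[\ell_{X(\o)}]|_{\cL_m}$ is continuous on the ball $\|\o\|\le r$ of $\cL_m$. By Brouwer's theorem it has a zero $\o_m$ in this ball. Let $\o$ be a weak limit point of the sequence $\o_m$. Then \eqref{dom} and dominated convergence give iv) for $X=X(\o)$.
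\end{proof}

\section{Proof of Theorem \ref{T1} and Corollary \ref{C1}}

\no{\bf Proof of Theorem \ref{T1}.} \emph{Necessity.} Condition L is Lemma \ref{L31}, and Condition T follows from Lemma \ref{L33}. In \eqref{th} the sequences $r_n$ and $\tilde r_n$ lie in $\ell^2$, and $\Sigma_n(q)$ are the sine coefficients of an integrable function. Take for $f$ the periodization of $q$ plus $2\sum r_n\cos(2\pi nx+\phi_n)$, and choose $g$ with $\Im\wh g_n=\Sigma_n(q)+\tilde r_n$. This gives Condition A.

\smallskip
\emph{Sufficiency.} We keep the notation of Subsection 4.3 and take $X$ from Lemma \ref{L43}.

\emph{Step 1: the function $a$.} Define the finite real measure
$$
d\mathfrak m=\tfrac1\pi(\ell_X-\ell_1)|G|\,d\l\ \text{ on }\s,\qquad d\mathfrak m=(\z-\z_1)G\,d\l\ \text{ on }\R\setminus\s,
$$
and for $\l\in\C_+$ put
$$
\log h(\l)=\frac1{G(\l)}\int_\R\frac{d\mathfrak m(y)}{y-\l},\qquad a=a_1h .
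$$
Lemma \ref{L43} iv) says that $\int d\mathfrak m=0$ and $\int d\mathfrak m(y)/(y-\l_n)=0$ for $n\in\bO$.

Near each real point $y_0$ there is an elementary function $h_0$ such that $\Re\log h_0=\ell_X-\ell_1$ on $\s$ and $\Im\log h_0=\pi(\z-\z_1)$ off $\s$. Inside $\s$ take $h_0=(F_X/F_1)^{1/2}$. Inside a gap take $h_0=\pm(\l-y_0)^j$, where $-j$ is the jump of $\z-\z_1$ at $y_0$. At an edge take the continuation of $\pm|F_X/F_1|^{1/2}$ from the gap.

Near $y_0$ the functions $G\log h$ and $G\log h_0$ belong locally to the Hardy class $H^1$, and their boundary values have the same imaginary part. By reflection, $G\log(h/h_0)$ is analytic in $\l$ at $y_0$. If $y_0=\l_n$, it vanishes at $y_0$, because both $G\log h$ and $G\log h_0$ tend to 0 as $\l=\l_n+iy$, $y\downarrow0$. The $\l_n$ are the only zeros of $G$, and they are simple. So $h/h_0$ is analytic and nonzero near $y_0$, in the local coordinate of $\Lambda$.

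Thus $a$ extends by reflection to the physical sheet, and $-4\r^2|a|^2=F_X$ on $\s$. In the gaps $a$ is real with sign $(-1)^\z$. Its zeros on the physical sheet are simple and are exactly the bound points of $\gS$.

Since $\int d\mathfrak m=0$, we have
$$
\log h=\frac1{\l G}\int\frac{y\,d\mathfrak m(y)}{y-\l}.
$$
By Lemma \ref{L43} iii), the measure $y\,d\mathfrak m(y)$ has a bounded density in the variable $x=\sqrt y$ for large $x$. This density is uniformly Lipschitz near the points $\pi(n+\frac12)$. Indeed, $F_1$ is bounded below there, and $z^2(S_X-S_{R_1})$ has exponential type and is bounded on $\R$, so its derivative is bounded too. Hence the last integral is $O(\log|z|/|z|)$ on $\cZ$, and
\begin{equation}\label{has}
a-a_1=O(|z|^{-2}\log|z|)\qquad\text{on }\cZ .
\end{equation}

\emph{Step 2: the matrix $R$.} Put $\xi=2\r a$ on the physical sheet and $\xi^*=F_X/\xi$ on the other one. The boundary values match, because $|\xi|^2=F_X$ on $\s$. No poles arise, because $F_X$ vanishes at the bound points and $|\xi|\asymp|F_X|^{1/2}$ near the edges. So $\xi$ is analytic on $\Lambda$. By Lemma \ref{L43} i), its zeros on $\Gamma$ are exactly $\gS$.

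The function $\xi$ vanishes at both points over each closed gap. Therefore $\xi=\r A+J$ with real entire $A,J$. At an edge $J^2=F_X=S_X=\xi_X^2$. If this number is not zero, then \eqref{edge} and \eqref{sign} show that $a_X$ and $a$ have the same sign in the gap near the edge. In all cases $J=\xi_X=-\tr\cN X$ at the edge. At a closed gap both $J$ and $\cN$ vanish. Consequently
$$
R=X+\frac{A-\tr X}2\,I-\frac{J+\tr\cN X}{2\r^2}\,\cN
$$
is real and entire. It satisfies $\xi_R=\xi$, $S_R=S_X$ and $s_R=s_X$. Since $\xi\xi^*=F_X$, identity \eqref{id} gives $\det R=1$.

We check the assumptions of Lemma \ref{L42}. At a bound point $a'$ has the sign $(-1)^{\z(\l+0)}$, so i) follows from \eqref{sign}. For ii) use \eqref{has}, the identity $aa^*=1-S_X/(4\r^2)$ and its analogue for $a_1$, and the bound $|S_X|+|S_{R_1}|\le C|z|^{-2}e^{\tau|\Im z|}$. For iii) take $\cE=X_2-R_1+\vk(X_2-I)$. Then $R-R_1-\cE=R-X+\vk I$ commutes with $M$. The entries of $zD_z^{-1}\cE D_z$ lie in $PW$, because $|R_1-I|_z=O(1/z)$ on $\R$.

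Thus $R=R_q$ for some $q\in\cQ$ with $\int q\,dx=c$, and the states of $H_0+q$ on $\Gamma$ are exactly $\gS$. Finally, $q\ne0$, since $S_R\not\equiv0$. \qed

\medskip
\no{\bf Proof of Corollary \ref{C1}.} i) Necessity follows from Lemmas \ref{L31} and \ref{L32}, as above. Conversely, add to the configuration one bound point $-y^2$. Take a shift function which equals $-1$ on $(-y^2,0)$ and whose values in the finite gaps do not depend on $y$. By Lemma \ref{L21} the finite gaps contribute $O(1)$ to \eqref{T}, uniformly in $\mu$ and $y$. On $\g_0$ we have $G>0$ and $\o_\mu\ge\prod_{n\in\bO} E_n^-/E_n^+>0$. Moreover, $\int_{-y^2}^0G\,d\l=\Im k(-y^2)\to\infty$ as $y\to\infty$. So $c_*\to-\infty$, and Theorem \ref{T1} applies for large $y$.

ii) Put a virtual point at both edges of every other open gap, and apply i) with $c=0$ and $f=g=0$. \qed

\end{document}
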